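# Quasirandom permutations from crossing chords

Claude

*Autonomous unpublished manuscript*

**Abstract.** Král' and Pikhurko proved that if all 4-point patterns have asymptotically equal density in a sequence of permutations, then so do all $k$-point patterns, for every $k$. We give a short self-contained proof based on one fact: of the three ways to join four points on a circle by two chords, exactly one produces a crossing. The proof evaluates no explicit integrals and uses no limit theory or computer calculation. It needs only one sum of eight pattern densities, and it gives an explicit error bound.

## 1. Introduction

For $\pi\in S_k$ and $\tau\in S_n$ with $k\le n$, let $t(\pi,\tau)$ be the probability that the restriction of $\tau$ to a uniformly random $k$-set is order isomorphic to $\pi$. The following theorem answered a question of Graham (see [6]).

**Theorem 1 (Král' and Pikhurko [12]).** *Let $(\tau_j)$ be permutations whose lengths tend to infinity. If $t(\pi,\tau_j)\to1/24$ for every $\pi\in S_4$, then $t(\pi,\tau_j)\to 1/k!$ for every $k$ and every $\pi\in S_k$.*

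A *permuton* is a Borel probability measure $\mu$ on $[0,1]^2$ with uniform marginals. Lebesgue measure $\lambda$ is an example. Independent points drawn from permutons almost surely share no coordinate, so we ignore ties throughout. Let $t(\pi,\mu)$ be the probability that the heights of $k$ independent $\mu$-points, read from left to right, form the pattern $\pi$.

### Previous proofs

Put $F(x,y)=\mu([0,x]\times[0,y])$. The simplest earlier proof known to us rests on the functionals of Hoeffding [10] and of Blum, Kiefer and Rosenblatt [3]:

$$
\begin{aligned}
D&=\int (F-xy)^2\,d\mu=\int F^2\,d\mu-2\int Fxy\,d\mu+\int x^2y^2\,d\mu,\\
R&=\int (F-xy)^2\,d\lambda=\int F^2\,d\lambda-2\int Fxy\,d\lambda+\tfrac19 .
\end{aligned}
$$

Three separate sampling constructions express $\int F^2d\mu$, $\int Fxy\,d\mu$ and $\int F^2d\lambda$ through 4-point densities. The two remaining integrals cancel in $D+2R$, up to a constant, because of the calculation
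$$\int Fxy\,d\lambda=\tfrac14\int(1-x^2)(1-y^2)\,d\mu .$$

Král' and Pikhurko [12] arrange this argument as two Cauchy–Schwarz inequalities. They then deduce Theorem 1 from the existence of permutation limits [11]. The combination $D+2R$ appears earlier in Yanagimoto [15]. Its modern form is the identity $\tau^*=12D+24R$ [8, 14], where $\tau^*$ is the sign covariance of Bergsma and Dassios [1].

Stronger results have longer proofs. The papers [2, 9] treat $\tau^*$ for distributions with ties. Chan, Král', Noel, Pehova, Sharifzadeh and Volec [4] and Crudele, Dukes and Noel [7] weaken the hypothesis of Theorem 1 using computer-generated flag algebra certificates. In particular, let
$$
\mathcal C=\{1234,\,1432,\,2143,\,2341,\,3214,\,3412,\,4123,\,4321\},\qquad s(\cdot)=\sum_{\pi\in\mathcal C}t(\pi,\cdot).
$$
It is shown in [4, Theorem 7] that $s(\mu)\ge1/3$, with equality only for $\mu=\lambda$.

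### What is new

For $p,q\in[0,1]^2$, let $B(p,q)$ be the axis-parallel rectangle with opposite corners $p$ and $q$. Given a permuton $\mu$, put
$$\nu=\mu-\lambda,\qquad \Delta(p,q)=\nu(B(p,q)).$$
Our contribution is the following identity and its proof by symmetry.

**Theorem 2.** *For every permuton $\mu$,*
$$
s(\mu)-\frac13=12\iint\Delta(p,q)^2\,d\mu(p)\,d\mu(q)+24\iint\Delta(p,q)^2\,d\mu(p)\,d\lambda(q).
$$

The idea of adding two squares with weights $1:2$ comes from $D+2R$. The simplification comes from anchoring the rectangles at a random $\mu$-point instead of at the origin. Every term in the two expanded squares then becomes a value of a single symmetric form. All terms but one cancel by symmetry, and the remaining term is the pattern statistic itself. This removes both the three sampling constructions and the integral calculation. It also proves the theorem of [4] quoted above without flag algebras.

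Section 2 proves Theorem 2. Section 3 deduces Theorem 1 by routine estimates, which take the place of limit theory.

## 2. Proof of the identity

Close the interval $[0,1]$ into a circle. For distinct $a,b,c,d$, the chords $ab$ and $cd$ cross if and only if exactly one of the numbers $c,d$ lies between $a$ and $b$. Define
$$\kappa(ab|cd)=\mathbf 1\{ab\text{ crosses }cd\}-\tfrac13 .$$
This depends only on the pairing $\{\{a,b\},\{c,d\}\}$. Exactly one of the three pairings crosses, so
$$\kappa(ab|cd)+\kappa(ac|bd)+\kappa(ad|bc)=0.\tag{1}$$

Write $p_i=(x_i,y_i)$. For $\alpha,\beta,\gamma,\delta\in\{\mu,\lambda,\nu\}$, put
$$
[\alpha\beta|\gamma\delta]=\int\kappa(x_1x_2|x_3x_4)\,\kappa(y_1y_2|y_3y_4)\;d\alpha(p_1)\,d\beta(p_2)\,d\gamma(p_3)\,d\delta(p_4).
$$
The bracket is linear in each entry. It is unchanged if we swap the two entries of a pair, or swap the two pairs. We make three observations.

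**(a) The statistic.** Take four independent $\mu$-points. One pairing of them crosses in the $x$-coordinate, and one crosses in the $y$-coordinate. These two pairings coincide exactly when the pattern $\pi$ of the points has $\{\pi(1),\pi(3)\}$ equal to $\{1,3\}$ or $\{2,4\}$, that is, when $\pi\in\mathcal C$.

By symmetry, the pairing $12|34$ crosses in a given coordinate with probability $1/3$, and in both coordinates with probability $s(\mu)/3$. Hence
$$[\mu\mu|\mu\mu]=\tfrac13 s(\mu)-\tfrac19.\tag{2}$$

**(b) Two copies of $\nu$ give a square.** Fix $p_1,p_2$ and write $B(p_1,p_2)=I\times J$. With $f_i=\mathbf 1_I(x_i)$ and $g_i=\mathbf 1_J(y_i)$, the integrand is
$$\left(f_3+f_4-2f_3f_4-\tfrac13\right)\left(g_3+g_4-2g_3g_4-\tfrac13\right).$$
Since $\mu$ and $\lambda$ have the same marginals, a bounded function of only one coordinate has $\nu$-integral zero. So when we integrate $p_3$ and $p_4$ against $\nu$, only the term $4f_3g_3f_4g_4$ survives, and it gives $4\nu(I\times J)^2$. Hence
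$$[\alpha\beta|\nu\nu]=4\iint\Delta(p,q)^2\,d\alpha(p)\,d\beta(q).\tag{3}$$

**(c) Two copies of $\lambda$ give a relation.** Fix $p_1,p_2$, and let $p_3,p_4$ be independent $\lambda$-points. Then $x_3,x_4,y_3,y_4$ are independent and uniform. Put
$$u=\mathbb E\,\kappa(x_1x_2|x_3x_4),\qquad u'=\mathbb E\,\kappa(x_1x_3|x_2x_4)=\mathbb E\,\kappa(x_1x_4|x_2x_3),$$
and define $v,v'$ in the same way from the $y$-coordinates. By (1), $u=-2u'$ and $v=-2v'$, so $uv=4u'v'$.

Average this over $p_1\sim\mu$ and $p_2\sim\beta$, where $\beta\in\{\mu,\lambda\}$. Since $(x_3,x_4)$ is independent of $(y_3,y_4)$, we obtain $[\mu\beta|\lambda\lambda]=4[\mu\lambda|\beta\lambda]$. The two choices of $\beta$ give
$$[\mu\mu|\lambda\lambda]=4[\mu\lambda|\mu\lambda],\qquad[\mu\lambda|\lambda\lambda]=0.\tag{4}$$

**Conclusion.** Expand $\nu=\mu-\lambda$:
$$
\begin{aligned}
{}[\mu\mu|\nu\nu]&=[\mu\mu|\mu\mu]-2[\mu\mu|\mu\lambda]+[\mu\mu|\lambda\lambda],\\
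2[\mu\lambda|\nu\nu]&=2[\mu\mu|\mu\lambda]-4[\mu\lambda|\mu\lambda]+2[\mu\lambda|\lambda\lambda].
\end{aligned}
$$
Adding these equations and using (4) gives
$$[\mu\mu|\nu\nu]+2[\mu\lambda|\nu\nu]=[\mu\mu|\mu\mu].$$
By (2) and (3), this is Theorem 2. ∎

## 3. Proof of Theorem 1

Let $\mu$ be a permuton and put $\varepsilon=s(\mu)-1/3$. By Theorem 2, $\varepsilon\ge0$.

**Step 1: rectangles.** *Every axis-parallel rectangle $B\subseteq[0,1]^2$ satisfies*
$$|\nu(B)|\le8\varepsilon^{1/4}.\tag{5}$$

Write $|\nu(B)|=32h$, so that $h\le 1/32$, and fix any $p\in[0,1]^2$. By inclusion–exclusion, $\nu(B)$ is a sum of four terms $\pm\Delta(p,q)$, one for each corner $q$ of $B$. So some corner $q_0$ has $|\Delta(p,q_0)|\ge8h$.

Suppose that $q$ is within $h$ of $q_0$ in each coordinate. Then $B(p,q)$ and $B(p,q_0)$ differ only inside one vertical and one horizontal strip, each of width at most $h$. The union of these strips has measure at most $2h$ under each of $\mu$ and $\lambda$. Thus $|\Delta(p,q)|\ge4h$.

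Such points $q$ cover area at least $h^2$ in the unit square. Therefore $\int\Delta(p,q)^2d\lambda(q)\ge16h^4$ for every $p$. Theorem 2 now gives $\varepsilon\ge24\cdot16h^4\ge(4h)^4$, which is (5).

**Step 2: patterns.** *Every $\pi\in S_k$ satisfies*
$$\left|t(\pi,\mu)-\frac1{k!}\right|\le 8k\cdot k!\,\varepsilon^{1/4}.\tag{6}$$

Let $E$ be the set of tuples $(p_1,\dots,p_k)$ with
$$x_1<\dots<x_k\qquad\text{and}\qquad y_{\pi^{-1}(1)}<\dots<y_{\pi^{-1}(k)}.$$
Then $t(\pi,\mu)=k!\,\mu^k(E)$ and $1/k!=k!\,\lambda^k(E)$. If all points but one are fixed, the positions of the remaining point allowed by $E$ form a rectangle, possibly empty. Replace the $k$ factors $\mu$ by $\lambda$, one at a time. By (5), each replacement changes the measure of $E$ by at most $8\varepsilon^{1/4}$. This proves (6).

**Step 3: permutations.** For $\tau\in S_n$, let $\mu_\tau$ be the permuton that spreads mass $1/n$ uniformly over each of the squares
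$$\left[\tfrac{i-1}n,\tfrac in\right]\times\left[\tfrac{\tau(i)-1}n,\tfrac{\tau(i)}n\right],\qquad i=1,\dots,n.$$
Let $n\ge\max(k,4)$. With probability at least $1-\binom k2/n$, a sample of $k$ independent $\mu_\tau$-points lies in $k$ different squares. Conditioned on this, its pattern is that of $\tau$ on a uniformly random $k$-set. So the total density of any set of $k$-point patterns differs between $\tau$ and $\mu_\tau$ by at most $\binom k2/n$.

In particular, $s(\mu_\tau)\le s(\tau)+6/n$. Applying (6) to $\mu_\tau$ gives, for every $\pi\in S_k$,
$$
\boxed{\ \left|t(\pi,\tau)-\frac1{k!}\right|\le 8k\cdot k!\left(s(\tau)-\frac13+\frac6n\right)^{1/4}+\frac1n\binom k2 .\ }
$$
Under the hypothesis of Theorem 1, $n\to\infty$ and $s(\tau_j)\to8/24=1/3$, so the right-hand side tends to zero. ∎

## 4. Remarks

**Other forms of the theorem.** If $s(\mu)=1/3$, then (5) shows that $\mu$ and $\lambda$ agree on all rectangles, so $\mu=\lambda$. This contains the analytic form of the theorem [12, Theorem 3] and the equality case of [4, Theorem 7].

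Applied to $\mu_\tau$ and to rectangles with corners in $\frac1n\mathbb Z^2$, inequality (5) also bounds Cooper's normalized discrepancy [6] of $\tau$ by $8(s(\tau)-1/3+6/n)^{1/4}$.

**Relation to the classical identity.** Let $\mu_p$ be the translate of $\mu$ by $-p$ modulo $1$, and let $F_p$ be its distribution function. Replacing $I$ or $J$ by its complement changes only the sign of $\nu(I\times J)$. Hence $F_p(x,y)-xy=\pm\Delta(p,q)$ when $(x,y)=q-p \bmod 1$. Theorem 2 therefore says that
$$s(\mu)-\tfrac13=\int\bigl(12D(\mu_p)+24R(\mu_p)\bigr)\,d\mu(p).$$

As a check on the constants, let $\mu$ be uniform on the diagonal. Then $\mu_p=\mu$ for every $p$ on the diagonal, and $s=1$, $D=1/30$, $R=1/90$. Both sides equal $2/3$.

**Sources of ideas.** Fixing two of four points to obtain a square is the usual 4-cycle argument for quasirandom graphs [5]. The discrepancy of the rectangle spanned by two $\mu$-points occurs in the equality analysis of [4]. An exchangeability argument similar to (c) is applied to the kernel of $\tau^*$ in [2]. Pachter [13] cuts two cyclic orders at a common root and averages over the root, in a problem about trees. The measure $\mu_\tau$ (see [11, 12]) and the replacement argument of Step 2 are standard. Sections 2 and 3 assume no result from these papers.
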